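\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25truemm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand\C{\mathbb{C}}
\newcommand\K{\mathbb{K}}
\newcommand\Z{\mathbb{Z}}
\newcommand\M{\mathbb{M}}
\newcommand\cO{\mathcal{O}}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\Tor{\operatorname{Tor}}

\title{A short proof of the group law for homotopy classes of maps into the automorphism group of the Cuntz algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Izumi and Sogabe that expresses the multiplication of $[X,\Aut\cO_{n+1}]$ through mod $n$ K-theory.
We realize each value of the Bockstein map by a product of three partial isometries, on which the action of an automorphism can be read off directly.
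We also obtain a three-dimensional space for which the group is non-commutative, and extend the underlying formula to Cuntz--Pimsner algebras of vector bundles.
\end{abstract}

\section{Introduction}
Dadarlat \cite[Theorem 7.4]{D} identified the set $[X,\Aut\cO_{n+1}]$ with $K^1(X;\Z_n)$ for every compact metrizable space $X$.
Izumi and Sogabe \cite[Theorem 3.1]{IS} then computed how a map $X\to\Aut\cO_{n+1}$ acts on $K^1(X;\Z_n)$.
They concluded that composition of automorphisms corresponds to
$$a\circ b=a+b-a\cdot\delta(b),$$
where $\delta$ is the Bockstein map.
Sogabe \cite[Section 2.4]{S} later recalled this result and derived an analogous law for $\M_n(\cO_\infty)$ from KK-theory.
For $\cO_{n+1}$, the original proof is the only one we know of.

The purpose of this note is to simplify that proof.
We keep its plan, which is to test an automorphism on one unitary for each value of $\delta$, and we rely on the same exact sequence.
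Nearly all the work in \cite{IS} lies in finding such a unitary and computing with it.
There, two projections over the Cuntz--Toeplitz algebra are conjugated by a product of six $5\times5$ block unitaries, a $3\times3$ block unitary $W$ is extracted from this product, and the effect of the automorphism on $W$ is found by further matrix calculations.
We avoid all of these calculations by writing the relation $n[p]_0=n[q]_0$ in the form
$$(n+1)[p]_0+[q]_0=[p]_0+(n+1)[q]_0.$$
The row of Cuntz generators identifies each side with $p\oplus q$.
This yields a unitary with three factors, in which the generators occur only in the two outer ones.
Its index and its image under an automorphism are both visible from the factors.

Our unitary is a vector bundle version of the $K_1$-generators of Cuntz--Krieger algebras and graph algebras, which go back to Cuntz \cite{C2} and R\o rdam \cite{R} and are worked out by Carlsen, Eilers and Tomforde \cite[Section 3]{CET}.
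Treating the generators as a row is also a familiar device; see for instance \cite[Section 2.4]{S}.
No result of these papers or of \cite{IS} is used below.

After the proof, we recover the non-commutativity of $[M_n\times\Sigma M_n,\Aut\cO_{n+1}]$ found in \cite[Section 3.2]{IS}, where $M_n$ is the Moore space, and we show that $M_n\times S^1$ already gives a Heisenberg group.
The last section treats Cuntz--Pimsner algebras of vector bundles.
We do not revisit the separate results of \cite{IS} on automorphisms of the Cuntz--Toeplitz algebra or on counting continuous fields.

Throughout, $n\geq1$ and $X$ is a compact metrizable space.
We write $\Z_n=\Z/n\Z$ and $K^i(X)=K_i(C(X))$.
The symbol $\M_m(A)$ stands for the $m\times m$ matrices over $A$, with unit $1_m$, and $\oplus$ for the block diagonal sum.
Homomorphisms are applied to matrices entrywise.
Background on K-theory can be found in \cite{Bl,RLL}.

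\section{Preliminaries on mod $n$ K-theory}
This section fixes conventions and recalls the standard facts that we need.

The Cuntz--Toeplitz algebra $E_{n+1}$ is the universal unital C*-algebra generated by the entries of a row $T=(T_0,\dots,T_n)$ with $T^*T=1_{n+1}$.
The projection $e=1-TT^*$ is a minimal projection in an ideal isomorphic to the compact operators $\K$, and the quotient by this ideal is $\cO_{n+1}$.
We write $\pi$ for the quotient map, also after tensoring with $C(X)$.
The row $S=\pi(T)$ satisfies $S^*S=1_{n+1}$ and $SS^*=1$.

Put $K^1(X;\Z_n)=K_1(C(X)\otimes\cO_{n+1})$.
The unital inclusion $\C\to E_{n+1}$ is a KK-equivalence (\cite[Theorem 4.4]{P}; see also \cite{C1}), and $[e]_0=-n[1]_0$ in $K_0(E_{n+1})$.
We identify $K^i(X)$ with $K_i(C(X)\otimes\K)$ by $h\mapsto h\otimes e$.
The six-term sequence of $\pi$ then gives the Bockstein exact sequence
\begin{equation}\label{bock}
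K^1(X)\xrightarrow{-n}K^1(X)\xrightarrow{\ \rho\ }K^1(X;\Z_n)\xrightarrow{\ \delta\ }K^0(X)\xrightarrow{-n}K^0(X).
\end{equation}
Here $\rho$ is induced by the inclusion $C(X)\subset C(X)\otimes\cO_{n+1}$, and $\delta$ is the index map.
The image of $\delta$ is the subgroup $\Tor(\tilde K^0(X),\Z_n)$ of elements killed by $n$.

If $r$ is a projection in a matrix algebra and $W$ is a unitary in the corner defined by $r$, we abbreviate $[W+1-r]_1$ to $[W]_1$.
This class is additive for block sums and for products within one corner.
Suppose that $r\in\M_m(C(X))$ and that $W=\pi(V)$ for a partial isometry $V\in r\M_m(C(X)\otimes E_{n+1})r$.
The partial isometry picture of the index map \cite[Section 9.2]{RLL}, applied to $V+1-r$, reads
\begin{equation}\label{index}
\delta([W]_1)=[r-V^*V]_0-[r-VV^*]_0.
\end{equation}

Let $A$ be a unital C*-algebra containing $C(X)$ unitally in its center.
For a rectangular matrix $y$ over $A$ and a projection $p\in\M_m(C(X))$, let $y\otimes p$ be the block matrix $(y_{ij}p)_{i,j}$.
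By centrality, the operation $y\mapsto y\otimes p$ preserves products and adjoints.
The usual $K^0(X)$-module structure of $K_1(A)$ is given by
\begin{equation}\label{product}
[u]_1\cdot[p]_0=[u\otimes p]_1.
\end{equation}
The maps in \eqref{bock} are $K^0(X)$-linear and natural in $X$.

\section{The group law of $[X,\Aut\cO_{n+1}]$}

\subsection{Proof of the formula}
Let $\alpha$ be a unital $*$-endomorphism of $C(X)\otimes\cO_{n+1}$ that fixes $C(X)$ pointwise.
Every continuous map $X\to\Aut\cO_{n+1}$ defines such an $\alpha$.
The element $u_\alpha=\alpha(S)S^*=\sum_{i=0}^n\alpha(S_i)S_i^*$ is a unitary, and
\begin{equation}\label{row}
\alpha(S)=u_\alpha S.
\end{equation}
For automorphisms, the next statement is \cite[Theorem 3.1]{IS}.

\begin{thm}\label{main}
With $\alpha$ as above, every $a\in K_1(C(X)\otimes\cO_{n+1})$ satisfies
$$K_1(\alpha)(a)=a-[u_\alpha]_1\cdot\delta(a).$$
\end{thm}

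\begin{proof}
Write $\delta(a)=[p]_0-[q]_0$ with projections $p,q\in\M_m(C(X))$.
Since $n\delta(a)=0$, the projections
$$P=(1_{n+1}\otimes p)\oplus q,\qquad Q=p\oplus(1_{n+1}\otimes q)$$
have the same class in $K^0(X)$, so they are stably equivalent.
After replacing $p$ and $q$ by $p\oplus1_k$ and $q\oplus1_k$ for a large $k$, we therefore have a matrix $v$ over $C(X)$ with $v^*v=P$ and $vv^*=Q$.
Put
$$V=\begin{pmatrix}p&0\\0&T\otimes q\end{pmatrix}\,v\,\begin{pmatrix}T^*\otimes p&0\\0&q\end{pmatrix},\qquad W=\pi(V).$$
As $T^*T=1_{n+1}$, the left factor is a partial isometry with initial projection $Q$, and the right factor is one with final projection $P$.
Hence
$$V^*V=((1-e)\otimes p)\oplus q,\qquad VV^*=p\oplus((1-e)\otimes q).$$
Thus $W$ is a unitary in the corner defined by $p\oplus q$, and \eqref{index} gives $\delta([W]_1)=[p]_0-[q]_0=\delta(a)$.

Since $\alpha$ fixes $p$, $q$ and $v$, equation \eqref{row} gives
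$$\alpha(W)=\begin{pmatrix}p&0\\0&u_\alpha\otimes q\end{pmatrix}\,W\,\begin{pmatrix}u_\alpha^*\otimes p&0\\0&q\end{pmatrix}.$$
By \eqref{bock}, the class $a-[W]_1$ comes from $K_1(C(X))$, and so $K_1(\alpha)$ fixes it.
Using \eqref{product}, we conclude that
$$K_1(\alpha)(a)-a=[\alpha(W)]_1-[W]_1=[u_\alpha]_1\cdot([q]_0-[p]_0)=-[u_\alpha]_1\cdot\delta(a).$$
\end{proof}

To pass to homotopy classes, we use Dadarlat's bijection of sets, as is done in \cite{IS}.

\begin{thm}[{\cite[Theorem 7.4 and its proof]{D}}]\label{bij}
For a compact metrizable space $X$, the assignment $[\alpha]\mapsto[u_\alpha]_1$ is a bijection from $[X,\Aut\cO_{n+1}]$ onto $K^1(X;\Z_n)$.
\end{thm}

\begin{cor}[{\cite[Section 3.1]{IS}}]\label{law}
This bijection is a group isomorphism onto $(K^1(X;\Z_n),\circ)$, where
$$a\circ b=a+b-a\cdot\delta(b).$$
Moreover, there is an exact sequence of groups
$$0\to K^1(X)\otimes\Z_n\xrightarrow{\ \rho\ }(K^1(X;\Z_n),\circ)\xrightarrow{1-\delta}(1+\Tor(\tilde K^0(X),\Z_n))^\times\to1.$$
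\end{cor}

\begin{proof}
For continuous maps $\alpha,\beta\colon X\to\Aut\cO_{n+1}$, equation \eqref{row} gives $u_{\alpha\beta}=\alpha(u_\beta S)S^*=\alpha(u_\beta)u_\alpha$.
By Theorem \ref{main}, this unitary has class $[u_\alpha]_1\circ[u_\beta]_1$.
Linearity of $\delta$ gives $1-\delta(a\circ b)=(1-\delta(a))(1-\delta(b))$, and $\circ$ agrees with $+$ on $\ker\delta$.
Exactness now follows from \eqref{bock}.
\end{proof}

\subsection{Non-commutative examples}
Let $n\geq2$, and let $M_n$ be obtained by attaching a disc to $S^1$ along a map of degree $n$.
Then $K^1(M_n)=0$ and $K^0(M_n)=\Z\oplus\Z_ng$, where $g$ generates the reduced group.
The class $g$ vanishes on the $1$-skeleton and $\dim M_n=2$, so $g^2=0$ by the multiplicativity of the skeletal filtration \cite[Section 2]{AH}.
The case $Y=\Sigma M_n$ of the following proposition is due to Izumi and Sogabe.

\begin{prop}\label{example}
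Let $Y$ be $S^1$ or the suspension $\Sigma M_n$.
Then $[M_n\times Y,\Aut\cO_{n+1}]$ is non-commutative.
For $Y=S^1$, it is the Heisenberg group
$\Z_n^{\oplus2}\rtimes_{\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)}\Z_n$.
\end{prop}

\begin{proof}
Put $X=M_n\times Y$.
We use the same letter for a class on a factor and for its pull-back to $X$.
In both cases $K^0(Y)=\Z$, while $K^1(Y)$ is $\Z$ or $\Z_n$; let $y$ be a generator of $K^1(Y)$.
In the K\"unneth sequence \cite[Theorem 23.1.3]{Bl} for $K^1(X)$, the torsion terms $\Tor(K^i(M_n),K^i(Y))$, $i=0,1$, vanish.
Hence the product map $K^0(M_n)\otimes K^1(Y)\to K^1(X)$ is an isomorphism.
By \eqref{bock}, $\ker\delta$ is a free $\Z_n$-module with basis $b=\rho(y)$ and $b\cdot g$.
Also by \eqref{bock}, $\delta$ maps $K^1(M_n;\Z_n)$ bijectively onto $\Z_ng$.
If $a$ is the preimage of $g$, then
$$a\circ b=a+b\neq a+b-b\cdot g=b\circ a.$$

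Now let $Y=S^1$, so that $K^0(X)=K^0(M_n)$.
Since $g^2=0$, the map $\delta$ is a homomorphism from $(K^1(X;\Z_n),\circ)$ onto $\Z_ng$, and the pull-back of $(K^1(M_n;\Z_n),\circ)$ splits it.
For $x\in\ker\delta$ we have $x\circ a=a\circ(x-x\cdot g)$.
Conjugation by $a$ thus acts on $\ker\delta$ as multiplication by $1-g$, which has the stated matrix in the basis $(-b\cdot g,\,b)$.
\end{proof}

\begin{cor}[{\cite[Section 3.2]{IS}}]
For $n\geq2$, the space $\operatorname{BAut}\cO_{n+1}$ admits no H-space structure.
\end{cor}

\begin{proof}
The loop space of an H-space is homotopy commutative.
An H-space structure would therefore make $[X,\Aut\cO_{n+1}]\cong[X,\Omega\operatorname{BAut}\cO_{n+1}]$ abelian for every finite CW-complex $X$, contrary to Proposition \ref{example}.
\end{proof}

\begin{rem}
No finite CW-complex $X$ of dimension at most two gives a non-commutative group.
Indeed, $K_1(C_0(\mathbb{R}^2)\otimes\cO_{n+1})=0$, so restriction to the $1$-skeleton $X_1$ is injective on $K^1(X;\Z_n)$.
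Restriction preserves $\circ$, and on $X_1$ this operation is addition because $K^0(X_1)$ is torsion-free.
\end{rem}

\section{Cuntz--Pimsner algebras of vector bundles}
We end by observing that the proof of Theorem \ref{main} also applies to the continuous fields of $\cO_{n+1}$ that come from vector bundles.

Let $F$ be a Hermitian vector bundle of rank $n+1$ over $X$.
Pimsner's construction \cite{P}, applied to the sections of $F$ with equal left and right actions of $C(X)$, gives an extension
$$0\to\mathcal{K}_F\to\mathcal{T}_F\xrightarrow{\ \pi\ }\cO_F\to0,$$
with $C(X)$ central in $\mathcal{T}_F$.
By \cite[Theorems 4.4 and 4.8]{P}, its six-term sequence yields the exact sequence
\begin{equation}\label{pimsner}
K^1(X)\to K_1(\cO_F)\xrightarrow{\ \delta\ }K^0(X)\xrightarrow{1-[F]}K^0(X).
\end{equation}
The first map is induced by $C(X)\subset\cO_F$.
The group $K^0(X)$ is identified with $K_0(\mathcal{K}_F)$ by $h\mapsto he$, where $e$ is the projection onto the degree zero part of the Fock module.

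Realize $F$ as the range of a projection $f\in\M_N(C(X))$, and let $T$ be the row of creation operators associated with the columns of $f$.
Then $T^*T=f$ and $TT^*=1-e$.
Put $S=\pi(T)$.

\begin{thm}
Let $\alpha$ be a unital $*$-endomorphism of $\cO_F$ that fixes $C(X)$ pointwise.
Then $u_\alpha=\alpha(S)S^*$ is a unitary, and $K_1(\alpha)(a)=a-[u_\alpha]_1\cdot\delta(a)$ for all $a\in K_1(\cO_F)$.
\end{thm}

\begin{proof}
The relations $S^*S=f=\alpha(f)$ and $SS^*=1$ show that $u_\alpha$ is a unitary and that $u_\alpha S=\alpha(Sf)=\alpha(S)$.
Write $\delta(a)=[p]_0-[q]_0$.
By \eqref{pimsner}, the projections $P=(f\otimes p)\oplus q$ and $Q=p\oplus(f\otimes q)$ have the same class in $K^0(X)$.
Adding $1_k$ to $p$ and $q$ adds $(f\otimes1_k)\oplus1_k$ to both $P$ and $Q$, up to a permutation of coordinates.
We may thus assume that $v^*v=P$ and $vv^*=Q$ for a matrix $v$ over $C(X)$.
From the definition of $V$ onward, the proof of Theorem \ref{main} applies with $f$ in place of $1_{n+1}$ and \eqref{pimsner} in place of \eqref{bock}.
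\end{proof}

\end{document}
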